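# Representing coalition powers by secret sharing: a short proof with finite action sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Ju and Ågotnes characterized the actual powers and the alpha powers of general concurrent game frames when independence of agents is not assumed. We give a short, self-contained proof of both characterizations, for all four frame classes and arbitrary state sets. The representing game is given by one formula: each agent chooses a share for every coalition, and a coalition's power is the sum of its members' shares. The action set is finite whenever the state set is finite. For these four classes, this answers a question left open by those authors.

## 1. Introduction

### Previous results

Pauly [9], with a correction by Goranko, Jamroga and Turrini [7], characterized the alpha powers of standard concurrent games. Van Benthem, Bezhanishvili and Enqvist [4] characterized the actual ("basic") powers of the individual players in two-player games.

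Li and Ju [8] introduced general concurrent game frames, in which seriality, independence of agents and determinism are optional. For two agents, Chen, Ju and Ågotnes [5] characterized both kinds of power in all eight resulting classes. In [6] they treated any finite set of agents, for the four classes that do not impose independence. They credit a related alpha theorem for the serial deterministic class to Shi and Wang (see [6, §3]).

The main theorem of [6] consists of Corollary 1 there, for actual powers, and Theorems 3 and 8, for alpha powers. To my knowledge, [6] contains the only previous proof in this generality. It has three stages:

1. A theory of *abstract presentations* is developed, and games are built from their equivalence classes (§5).
2. A *coherent profile cover* is unfolded into an infinite labelled forest, whose paths define an abstract presentation (§§6–7).
3. For alpha powers, two explicit covers are constructed and verified, one with determinism and one without (§8).

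The construction can produce infinitely many actions from a finite frame. Characterizing the powers of frames with finitely many states and actions is posed as an open problem in [6, §10].

### What is new

We prove the same theorem, with the same conditions, in both directions.

- Stages 1 and 2 are replaced by a direct definition of the game, verified by one elementary observation (Lemma 1). No presentations, forests or fixed points are needed.
- The two covers in stage 3 are replaced by the set of *all* profiles, which works with or without determinism (Lemma 2).
- The conclusion is stronger. One action set, depending only on the agents and states, represents every admissible frame. It is finite when the state set is finite.

No external result is used in the proofs.

### Sources of the ideas

The characterizing conditions come from [6]. So do the reduction of alpha powers to a basis of actual powers and the substance of the necessity argument for actual powers.

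Our tool is classical additive secret sharing, with a separate sharing for each coalition (compare [3]). Sums of set-valued shares, indexed by groups and agents, have also been used in place of unravelling in logics of distributed knowledge. See Balbiani and van Ditmarsch [2], Balbiani [1], and [10, §4]. Lemma 1 is the mechanism behind those constructions, and I claim no novelty for the mechanism itself. The new step is to take the shares as the actions and the powers as the secrets.

## 2. Definitions and statement

Fix a finite nonempty set $A$ of agents and a nonempty set $W$ of states, of any cardinality. The letters $C,D$ range over subsets of $A$. For $F\subseteq\mathcal P(W)$, let ${\uparrow}F$ be its closure under supersets in $W$, and let $\min F$ be its set of inclusion-minimal members.

### Game frames

A *general concurrent game frame*, or *game frame* for short, consists of a nonempty action set $M$ and, at each state, an outcome map
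$$o:M^A\to\mathcal P(W).$$
We suppress the state from the notation.

The outcome of a joint action of a coalition is the union of the outcomes of all its extensions to $A$. A joint action is *available* if its outcome is nonempty. These two stipulations are the GCI and ODA conditions of [6, Definition 8].

Every joint action of $C$ has the form $\sigma|_C$ with $\sigma\in M^A$. Put
$$
o_C(\sigma)=\bigcup\{o(\tau):\tau\in M^A,\ \tau|_C=\sigma|_C\},
\qquad
P_C=\{o_C(\sigma):\sigma\in M^A\}\setminus\{\emptyset\}.
$$
The *actual powers* of $C$ are the members of $P_C$. Its *alpha powers* are the members of ${\uparrow}P_C$.

The frame is *serial* if every coalition has an available action at every state. Equivalently, every $P_C$ is nonempty. It is *deterministic* if, at every state, every available joint action of $A$ has a single outcome. Equivalently, every member of $P_A$ is a singleton.

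### Neighborhood frames

A *neighborhood frame* specifies, at each state, a system $N=(N_C)_{C\subseteq A}$ with $N_C\subseteq\mathcal P(W)$. The following conditions are those of [6, Definitions 2, 12, 13, 20–24, 30, 31]. A frame satisfies a condition if it does so at every state.

For functions $\gamma,\delta:\mathcal P(A)\to\mathcal P(W)$, write $\gamma\equiv_C\delta$ if $\gamma_D=\delta_D$ for all $D\subseteq C$. This is an equivalence relation.

Such a function $\gamma$ is a *profile* of $N$ if $\gamma_C\in N_C$ for all $C$, and $\gamma_D\subseteq\gamma_C$ whenever $C\subseteq D$. A *coherent cover* of $N$ is a possibly empty set $\Omega$ of profiles such that
$$N_C=\{\gamma_C:\gamma\in\Omega\}\qquad\text{for all }C, \tag{1}$$
$$\gamma_C=\bigcup\{\delta_A:\delta\in\Omega,\ \delta\equiv_C\gamma\}\qquad\text{for all }C\text{ and all }\gamma\in\Omega. \tag{2}$$
The inclusion $\supseteq$ in (2) holds for every set of profiles, since $\delta_A\subseteq\delta_C=\gamma_C$.

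The system $N$ is **AC-representative** if:

- (R1) $N_\emptyset$ has at most one member;
- (R2) $\emptyset\notin N_C$ for all $C$;
- (R3) $N$ has a coherent cover.

It is *AC-deterministic* if every member of $N_A$ is a singleton.

The system $N$ is **α-representative** if every $N_C$ is closed under supersets and, with $T=\bigcup\min N_\emptyset$:

- (α1) if $N_\emptyset\ne\emptyset$, then $\min N_\emptyset=\{T\}$;
- (α2) $\emptyset\notin N_C$ for all $C$;
- (α3) for every $C$ and $X\in N_C$, there is $Y\in N_C$ with $Y\subseteq X\cap T$;
- (α4) $N_C\subseteq N_D$ whenever $C\subseteq D$.

It is *α-deterministic* if every member of $\min N_A$ is a singleton and $T\subseteq\bigcup\min N_A$.

In both settings, $N$ is *serial* if every $N_C$ is nonempty.

**Theorem.** *Let $\mathcal X$ be any subset of $\{\text{serial},\text{deterministic}\}$, and let $N$ be a neighborhood frame on $W$.*

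**(a)** *There is a game frame with the properties in $\mathcal X$ whose actual powers are given by $N$ if and only if $N$ is AC-representative and has the AC versions of the properties in $\mathcal X$.*

**(b)** *There is a game frame with the properties in $\mathcal X$ whose alpha powers are given by $N$ if and only if $N$ is α-representative and has the α versions of the properties in $\mathcal X$.*

**(c)** *In both cases, the game frame can be chosen with action set $M=\mathcal P(W)^{\mathcal P(A)}$.*

Parts (a) and (b) are the main theorem of [6]. Part (c) is new.

Every condition concerns one state at a time, and our construction uses the action set in (c) at every state. It therefore suffices to work at a fixed state, and (c) is proved along with (a) and (b).

## 3. Actual powers

When $N_C=P_C$ for all $C$, seriality and determinism of the game are by definition the corresponding conditions on $N$. So we may ignore $\mathcal X$ in proving (a).

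### Sufficiency

Let $N$ be AC-representative, with coherent cover $\Omega$. Put $T=\bigcup N_\emptyset$. By (R1), every $\gamma\in\Omega$ has $\gamma_\emptyset=T$.

Write $+$ for symmetric difference. It makes $\mathcal P(W)$ an abelian group with zero $\emptyset$, in which $X+X=\emptyset$.

An action is a function $\mathcal P(A)\to\mathcal P(W)$. For $\sigma\in M^A$ and $a\in D$, think of $\sigma_a(D)$ as agent $a$'s share of the power of $D$. Define the game by
$$
\boxed{\quad
\widehat\sigma_D=T+\sum_{a\in D}\sigma_a(D)\quad(D\subseteq A),
\qquad
o(\sigma)=
\begin{cases}
\widehat\sigma_A&\text{if }\widehat\sigma\in\Omega,\\
\emptyset&\text{otherwise.}
\end{cases}\quad}
$$

The actions of a coalition fix the sums belonging to its subcoalitions and leave all other sums free.

**Lemma 1.** *For every $\sigma\in M^A$ and every $C$,*
$$
\{\widehat\tau:\tau\in M^A,\ \tau|_C=\sigma|_C\}
=\{\delta\in\mathcal P(W)^{\mathcal P(A)}:\delta\equiv_C\widehat\sigma\}.
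$$

*Proof.* The value $\widehat\tau_D$ depends only on the actions of the members of $D$. This gives $\subseteq$.

Conversely, let $\delta\equiv_C\widehat\sigma$. For each $D\not\subseteq C$, choose one agent $a\in D\setminus C$ and add $\widehat\sigma_D+\delta_D$ to the share $\sigma_a(D)$. This changes the sum for $D$ to $\delta_D$. It affects no other sum and no action of a member of $C$. The resulting $\tau$ satisfies $\tau|_C=\sigma|_C$ and $\widehat\tau=\delta$. ∎

By Lemma 1 and the definition of $o$,
$$
o_C(\sigma)=\bigcup\{\delta_A:\delta\in\Omega,\ \delta\equiv_C\widehat\sigma\}. \tag{3}
$$

Suppose $o_C(\sigma)\neq\emptyset$. By (3), some $\gamma\in\Omega$ satisfies $\gamma\equiv_C\widehat\sigma$. The unions in (2) and (3) then coincide, so $o_C(\sigma)=\gamma_C\in N_C$. Thus $P_C\subseteq N_C$.

Conversely, let $X\in N_C$. By (1), $X=\gamma_C$ for some $\gamma\in\Omega$. Since $\gamma_\emptyset=T$, Lemma 1 for the empty coalition gives $\sigma$ with $\widehat\sigma=\gamma$. By (2) and (3), $o_C(\sigma)=X$, and this set is nonempty by (R2). Thus $N_C\subseteq P_C$.

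### Necessity

Take any game frame, and let $V=\{\sigma\in M^A:o(\sigma)\ne\emptyset\}$. By the definition of $o_C$,
$$
o(\sigma)=o_A(\sigma)\subseteq o_D(\sigma)\subseteq o_C(\sigma)\qquad(C\subseteq D). \tag{4}
$$
If $o_C(\sigma)\ne\emptyset$, then some $\tau\in V$ agrees with $\sigma$ on $C$, and $o_C(\tau)=o_C(\sigma)$. Together with (4), this gives
$$
P_C=\{o_C(\sigma):\sigma\in V\}. \tag{5}
$$

Put $\gamma^\sigma=(o_C(\sigma))_{C\subseteq A}$ and $\Omega=\{\gamma^\sigma:\sigma\in V\}$. By (4) and (5), $\Omega$ is a set of profiles of $P$ satisfying (1).

For (2), let $x\in\gamma^\sigma_C$. Then $x\in o(\tau)$ for some $\tau$ with $\tau|_C=\sigma|_C$. Hence $\gamma^\tau\in\Omega$, $\gamma^\tau\equiv_C\gamma^\sigma$ and $x\in\gamma^\tau_A$. This proves (R3).

Condition (R1) holds because $o_\emptyset(\sigma)$ does not depend on $\sigma$. Condition (R2) holds by the definition of $P_C$. This proves (a). ∎

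## 4. Alpha powers

**Lemma 2.** *Let $B=(B_C)_{C\subseteq A}$ consist of families of nonempty subsets of a set $T\subseteq W$. Suppose that:*

1. *$B_\emptyset=\{T\}$;*
2. *$B_C\subseteq B_D$ whenever $C\subseteq D\subsetneq A$;*
3. *every member of every $B_C$ is a union of members of $B_A$.*

*Then the set of all profiles of $B$ is a coherent cover. Hence $B$ is AC-representative.*

*Proof.* For (1), let $X\in B_C$. Choose $Z\in B_A$ with $Z\subseteq X$, taking $Z=X$ if $C=A$. Put $\gamma_A=Z$. For $D\ne A$, put $\gamma_D=X$ if $C\subseteq D$, and $\gamma_D=T$ otherwise. Hypotheses 1 and 2, together with $Z\subseteq X\subseteq T$, show that $\gamma$ is a profile. It has $\gamma_C=X$.

For (2), let $\gamma$ be a profile and let $x\in\gamma_C$. We need a profile $\delta\equiv_C\gamma$ with $x\in\delta_A$. If $C=A$, take $\delta=\gamma$. Otherwise choose $Z\in B_A$ with $x\in Z\subseteq\gamma_C$, and put
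$$
\delta_A=Z,\qquad \delta_D=\gamma_{D\cap C}\quad(D\neq A).
$$
For $D\ne A$ we have $\delta_D\in B_{D\cap C}\subseteq B_D$. These sets decrease as $D$ grows, and they all include $\gamma_C$, hence $Z$. So $\delta$ is a profile, and by construction $\delta\equiv_C\gamma$ and $x\in\delta_A$. ∎

We now prove (b). Seriality transfers in both directions, because ${\uparrow}P_C$ is nonempty exactly when $P_C$ is.

### Sufficiency

Let $N$ be α-representative. If $N_\emptyset=\emptyset$, then $T=\emptyset$, so every $N_C$ is empty by (α2) and (α3). The outcome map with constant value $\emptyset$ represents $N$ and is vacuously deterministic.

Otherwise, put
$$B_C=\{X\in N_C:X\subseteq T\}.$$
By (α1), $B_\emptyset=\{T\}$. By (α2), all members of $B_C$ are nonempty. By (α3) and closure under supersets, ${\uparrow}B_C=N_C$. By (α4), $B_C\subseteq B_D$ for all $C\subseteq D$, including $D=A$. So $B$ satisfies the hypotheses of Lemma 2.

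If $N$ is α-deterministic, then $\{x\}\in B_A$ for every $x\in T$. In that case, delete all other members of $B_A$. Every nonempty subset of $T$ is a nonempty union of these singletons. Hence ${\uparrow}B_A$ is unchanged, and the hypotheses of Lemma 2 still hold.

By Lemma 2, the construction of Section 3 applies to $B$. It gives an outcome map with $P_C=B_C$, and hence ${\uparrow}P_C=N_C$, for all $C$. If $N$ is α-deterministic, then $P_A=B_A$ consists of singletons, so the game is deterministic.

### Necessity

Take any game frame and let $N_C={\uparrow}P_C$, which is closed under supersets. If all outcomes are empty, then all $N_C$ are empty, and (α1)–(α4) and α-determinism hold vacuously.

Otherwise, the only member of $P_\emptyset$ is $\bigcup_\sigma o(\sigma)$. So this set is $T$, and (α1) holds. Every actual power is a nonempty subset of $T$, which gives (α2) and (α3). For $C\subseteq D$, equations (4) and (5) show that every member of $P_C$ includes a member of $P_D$. This gives (α4).

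If the game is deterministic, then $P_A=\{\{x\}:x\in T\}=\min N_A$, so $N$ is α-deterministic. This proves (b) and completes the proof of the Theorem. ∎

## 5. Finite action sets

**Corollary.** *Let $|W|=m$ be finite and let $|A|=n$. In each of the four classes, the conditions in (a) and (b) characterize the actual and alpha powers, respectively, of game frames with finitely many actions. In both cases $2^{m2^n}$ actions suffice.*

*Proof.* This is the size of the action set in (c). ∎

For actual powers, exponential dependence on $m$ is unavoidable. Let $n\ge2$. At every state, let $B_\emptyset=\{W\}$, let $B_A$ consist of all singletons, and let every other $B_C$ consist of all nonempty subsets of $W$. By Lemma 2 and part (a), these are the actual powers of a serial deterministic game frame. Each agent has $2^m-1$ distinct actual powers, so every representation needs at least that many actions. For fixed $n\ge 2$, the number of actions needed in the worst case is therefore $2^{\Theta(m)}$ in each of the four classes.

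The games constructed here need not satisfy independence of agents, since availability requires $\widehat\sigma\in\Omega$. The questions in [6] about the classes that impose independence are not addressed here.
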